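# A short proof of Thurston's theorem on balanced planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Thurston characterized the planar graphs obtained by pulling back a Jordan curve through the critical values of a generic branched cover of the sphere. The known proofs add 2-valent vertices using Hall's marriage theorem and then label the enlarged graph. We number the original vertices directly, using one counting identity and least-weight paths. The proof needs no matching theorem, no cohomology and no perturbation argument. It applies without change to vertices of any even valence.

## 1. The theorem

Let $\Gamma$ be a finite nonempty graph embedded in the oriented sphere $S^2$, with loops and multiple edges allowed. Assume that every vertex has even valence at least $4$. The *faces* are the components of $S^2\setminus\Gamma$. They have exactly two alternating blue–white colorings.

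Fix one such coloring, and direct each edge so that its blue face is on its left. This is the sense in which $\Gamma$ is *oriented*; the pullback of an oriented Jordan curve is always oriented in this way.

A *cycle* is a simple closed curve in $\Gamma$ that follows the edge directions. Thus the cycles are exactly the simple closed curves that keep blue on the left and white on the right. For a cycle $\gamma$, let $B(\gamma)$ and $W(\gamma)$ be the numbers of blue and white faces in the disc to its left.

A *branched cover* is a map $f:S^2\to S^2$ that has the form $z\mapsto z^k$, $k\ge1$, in suitable orientation-preserving topological charts around each point. A branched cover of degree $d$ is *generic* if it has $2d-2$ distinct critical values.

**Theorem.** *Let $d\ge2$. There are a branched cover $f$ of degree $d$ and an oriented Jordan curve $\Sigma$ through its critical values with $\Gamma=f^{-1}(\Sigma)$ if and only if:*

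1. *every face is a Jordan domain;*
2. *(global balance) there are $d$ blue faces and $d$ white faces;*
3. *(local balance) $B(\gamma)>W(\gamma)$ for every cycle $\gamma$.*

*When these conditions hold, $f$ can be chosen so that its critical points are exactly the vertices of $\Gamma$ and their images are pairwise distinct.*

If $\Gamma$ has $2d-2$ vertices of valence $4$, the last sentence says that $f$ is generic. This case is Thurston's theorem [KT, Theorem 1.1].

The choice of coloring does not matter. Exchanging the colors reverses each cycle and, given (2), replaces $(B,W)$ by $(d-W,d-B)$.

## 2. Earlier proofs and what is new

Thurston's proof dates from 2010 and was written up by Koch and Tan Lei [KT]. Its main part, sufficiency, has three stages before the map is glued together.

- **Matching.** Hall's theorem is used to insert 2-valent vertices until every face has $2d-2$ vertices. To check Hall's condition, one associates a region with an arbitrary set of white faces and reduces to the case of connected interior. One then counts two kinds of boundary corners, treating simply and multiply connected regions separately.
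- **Labeling.** The vanishing of $H^1(S^2)$ gives a consistent labeling of the enlarged graph modulo $2d-2$.
- **Perturbation.** Two critical points may receive the same label, so the map must be perturbed.

Later work extends the theorem along the same lines. Tomasini [To] treats all branched self-covers of the sphere, using pullbacks of stars and Hall's theorem. Lobato do Nascimento [L1, L2] considers arbitrary valences and surfaces of higher genus. He keeps the marriage argument and replaces cohomology by a graph-theoretic conservation argument. Alvarez-Parrilla and Muciño-Raymundo [AM] give Hall-type criteria for finite and infinite Speiser graphs through a transportation problem.

**What is new here is the proof of sufficiency, which dispenses with all three stages.** We never enlarge the graph. We mark one edge on each face and number the vertices so that the numbers increase along unmarked edges. Local balance is applied only to single cycles, exactly as it is stated, so there is no analysis of regions or corners. The critical values are $1,2,\dots,n$, where $n$ is the number of vertices, so they are distinct from the start.

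The individual devices are known in other settings. Correcting edge weights by least-weight paths is the height-function method of Thurston's work on tilings [Th] and of Miller and Naor's work on planar flows [MN]. The link between perfect matchings and vertex orderings appears for dimer models on the torus in Futaki and Ueda [FU, Lemma 3.1]. I have not found these devices applied to the present theorem. The final gluing step is standard, and the necessity argument is a variant of the count in [KT].

No result from these papers is used below. We assume only elementary facts about plane graphs, the Jordan–Schoenflies theorem, and the fact that a covering of a disc is trivial.

## 3. The proof

Suppose that (1) holds. The boundary of each face is then a cycle. There are no loops: a loop would be the entire boundary of both adjacent faces, hence all of $\Gamma$, and its vertex would have valence $2$.

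A *unit weighting* assigns an integer $w(e)$, possibly negative, to each edge so that the weights around every face sum to $1$. The weight of a directed walk is the sum of the weights of its edges.

**Lemma.** *Assume (1). For every unit weighting $w$ and every cycle $\gamma$,*
$$w(\gamma)=B(\gamma)-W(\gamma).$$

*Proof.* Add the boundary weights of the blue faces to the left of $\gamma$, and subtract those of the white faces to the left of $\gamma$. The result is $B(\gamma)-W(\gamma)$. An edge $e$ of $\gamma$ contributes $w(e)$, since only its blue face is on the left. Any other edge has its blue and white faces on the same side of $\gamma$, and so contributes $0$. ∎

### Sufficiency

Assume (1), (2) and (3).

**Step 1. There is a unit weighting.** By (2), we can pair the blue faces with the white faces. Do this arbitrarily; paired faces need not be adjacent. Join each pair by a path in the dual graph, which is connected. Colors alternate along the path, so it crosses an odd number of edges. Give these edges the weights
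$$+1,\ -1,\ +1,\ \dots,\ -1,\ +1$$
in order, and give all other edges weight $0$. The sum is $1$ around the two end faces and $0$ around every other face. Adding these weights over the $d$ paths gives a unit weighting $w$.

**Step 2. There is a nonnegative unit weighting.** By the Lemma and (3), every cycle has positive weight. For each vertex $v$, let $h(v)$ be the least weight of a directed walk ending at $v$. The walk may start anywhere and may be empty. The minimum exists because deleting a cycle from a walk lowers its weight, and only finitely many walks have no repeated vertex.

If $e$ is an edge from $u$ to $v$, appending $e$ to a least-weight walk ending at $u$ shows that $h(v)\le h(u)+w(e)$. Hence
$$m(e):=w(e)+h(u)-h(v)$$
is a nonnegative integer. The $h$-terms cancel around every cycle, so $m(\gamma)=w(\gamma)$ for all cycles $\gamma$. In particular, $m$ is a unit weighting.

Each face therefore has exactly one edge with $m=1$, and its other edges have $m=0$. Call the edges with $m=1$ *marked*.

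**Step 3. Number the vertices.** Every cycle has positive $m$-weight, so it contains a marked edge. The unmarked edges thus form an acyclic directed graph on the vertices of $\Gamma$. By repeatedly removing a vertex with no incoming unmarked edge, list the vertices as $v_1,\dots,v_n$ so that every unmarked edge $v_i\to v_j$ has $i<j$. Reading each face boundary from the head of its marked edge gives:

> $(*)$ The boundary of every face has the form $v_{i_1}\to v_{i_2}\to\dots\to v_{i_r}\to v_{i_1}$ with $i_1<i_2<\dots<i_r$.

**Step 4. Build the map.** Take the target sphere to be $\mathbb C\cup\{\infty\}$, and let $\Sigma=\mathbb R\cup\{\infty\}$, oriented in the increasing direction. Put $f(v_i)=i$. Map each edge $v_i\to v_j$ homeomorphically onto the positively directed arc of $\Sigma$ from $i$ to $j$. This arc passes through $\infty$ when $i>j$.

By $(*)$, each face boundary maps homeomorphically onto $\Sigma$, preserving direction. By (1) and the Schoenflies theorem, $f$ extends to a homeomorphism from each closed blue face onto the closed upper hemisphere, and from each closed white face onto the closed lower hemisphere. These extensions preserve orientation, because blue faces and the upper hemisphere lie to the left of their boundaries, while white faces and the lower hemisphere lie to the right. Together they define a continuous map with $f^{-1}(\Sigma)=\Gamma$.

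Off $\Gamma$, this map is a local homeomorphism. Let $p\in\Gamma$ have valence $2k$, where $k=1$ if $p$ is interior to an edge. The curve $\Sigma$ cuts a small round disc about $f(p)$ into two half-discs. Each of the $2k$ closed faces at $p$ contains a sector mapped homeomorphically onto one of these half-discs, alternately the upper and the lower. Consecutive sectors meet along a preimage of a radius. So near $p$ the map has the form $z\mapsto z^k$.

Thus $f$ is a branched cover whose critical points are exactly $v_1,\dots,v_n$, with distinct critical values $1,\dots,n\in\Sigma$. A point of the open upper hemisphere has one preimage in each blue face, so the degree is $d$. ∎

### Necessity

Suppose that $\Gamma=f^{-1}(\Sigma)$, where $f$ has degree $d$ and $\Sigma$ contains its critical values. We do not assume that $f$ is generic.

Let $D$ be either component of $S^2\setminus\Sigma$. It is a disc without critical values, so $f^{-1}(D)$ consists of $d$ faces, each mapped homeomorphically onto $D$. The faces over the left side of $\Sigma$ are blue and those over the right side are white. This proves (2).

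Let $F$ be a face over $D$, and let $g:D\to F$ be the inverse of $f|_F$. By the Schoenflies theorem, each $y\in\Sigma$ has a nested basis of neighborhoods $N_j$ with $N_j\cap D$ connected. The set
$$\bigcap_j\overline{g(N_j\cap D)}$$
is a nested intersection of nonempty compact connected sets, so it is nonempty and connected. It lies in the finite set $f^{-1}(y)$, so it is a single point. Hence $g$ extends continuously to $\overline D$. The extension is injective because $f\circ g=\mathrm{id}$. Therefore $f:\overline F\to\overline D$ is a homeomorphism, which proves (1).

Finally, let $\gamma$ be a cycle. Since $f$ is finite-to-one, we can choose $y\in f(\gamma)$ that is not the image of a vertex. Let $w(e)$ be the number of preimages of $y$ on the edge $e$. Each face boundary maps bijectively onto $\Sigma$, so $w$ is a unit weighting. The Lemma gives
$$B(\gamma)-W(\gamma)=w(\gamma)\ge1,$$
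which proves (3). ∎

## 4. Remarks

The proof is complete; the following are by-products.

**All orders of the critical values.** Let $\Gamma$ satisfy (1)–(3). Steps 3 and 4 work for any set $M$ of marked edges with exactly one edge on each face, that is, for any perfect matching of the dual graph. Indeed, the indicator function of $M$ is a unit weighting, so by the Lemma $M$ meets every cycle.

Conversely, suppose that $f$ realizes $\Gamma$ over $\mathbb R\cup\{\infty\}$ with $f(v_i)=i$. Each face boundary maps homeomorphically onto this circle. Exactly one of its edges therefore passes over $\infty$, and that is its only edge along which the number decreases.

The realizable numberings thus correspond bijectively to pairs $(M,<)$, where $M$ is a perfect matching of the dual graph and $<$ is a total order of the vertices that increases along every edge outside $M$.

**An algorithm.** Koch and Tan Lei ask for a better proof of sufficiency that can be turned into an algorithm for constructing rational functions with critical values on a circle [KT, §3.1]. Steps 1–3 supply the combinatorial part; passing from the branched cover to a rational function still requires uniformization.

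For a 4-valent graph with $n$ vertices satisfying (1) and (2), these steps take $O(n^2)$ arithmetic operations if $h$ is computed by the Bellman–Ford algorithm. The procedure can fail only by finding a cycle of negative weight in Step 2 or a cycle of unmarked edges in Step 3. By the Lemma, either cycle violates (3).

**Repeated critical values.** By the Theorem, a graph realized with a repeated critical value is also realized with distinct ones. This agrees with Step III of the proof in [KT]. It conflicts with the last clause of Remark 2.1 there, which calls a certain quartic diagram unrealizable because of a repeated value. The labeling described for that diagram has two critical points labeled $4$ and none labeled $5$. Discarding the 2-valent vertices and changing one of the two labels $4$ to $5$ gives a numbering satisfying $(*)$, and hence a generic realization.
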